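\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{GEOMETRICAL CONDUCTANCE FLUCTUATIONS}
\centerline{SURVIVE A LARGE MAGNETIC FLUX IN FACETED 3D WIRES}
\bigskip\bigskip

The conductance of a ballistic adiabatic wire counts the levels of a two-dimensional billiard, and therefore fluctuates around the Sharvin value. Fal'ko and Lesovik \cite{FL} estimated these geometrical fluctuations as $\delta G\sim[(e^2/h)^3G]^{1/4}$ for an integrable cross section. A rectangle loses its integrability in an axial magnetic field, and they predicted that beyond the first flux quantum $\Phi_0$ the amplitude drops to $e^2/h$. Here we prove that the $G^{1/4}$ fluctuations survive, even when the flux $\Phi$ grows as a power of the number $N$ of channels. For every integrable polygon we obtain an explicit lower bound on the variance, valid for $\Phi/\Phi_0\le N^{1/4-\varepsilon}$. For a square it never falls below $1/(1+2^{-3/2})\approx74\%$ of the zero-field variance. For $\Phi/\Phi_0\le N^{1/120}$ we show that the bound is asymptotically exact, and we find the field and voltage correlation functions. If the cross section has two wide parallel facets, a lower bound of order $G^{1/4}$ holds up to $\Phi/\Phi_0\sim N^{1/2}$, except possibly in a narrow range of facet widths. This last class includes chaotic shapes.

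We use the Landauer formula as in \cite{FL}, at zero temperature and without spin. Let the cross section $\Omega$ have unit area and perimeter ${\cal P}$, let $k$ be the Fermi wave number, and put $\phi=\Phi/\Phi_0$. Then
\begin{equation}
G=\frac{e^2}{h}N(k,\phi),\qquad
N(k,\phi)=\frac{k^2}{4\pi}-\frac{{\cal P}k}{4\pi}+\delta N(k,\phi).
\label{G}
\end{equation}
Here $N$ counts the Dirichlet eigenvalues $k_n^2\le k^2$ of $\cH=(D-A)^2$, with $D=-i\nabla$ and ${\rm curl}\,A=B=2\pi\phi$. Angular brackets denote the average over $K\le k\le2K$ at fixed flux, and $K\to\infty$.

By integrable polygons we mean the rectangles and the equilateral, right isosceles and $30^\circ$--$60^\circ$--$90^\circ$ triangles. Put the origin at a vertex of smallest angle. Reflections in the sides generate a group composed of a translation lattice $\cL$ and a point group $\Gamma$. The torus $T={\mathbb R}^2/\cL$ consists of $|\Gamma|$ copies of $\Omega$. Each reflection reverses the field, so on $T$ it becomes a function $\tilde B=\pm B=\sum_jb_je^{ij\cdot x}$ of zero mean. The sum runs over the dual lattice $\Lambda=\{j:j\cdot\cL\subset2\pi{\mathbb Z}\}$. We choose the gauge
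$$A=\sum_{j\ne0}a_je^{ij\cdot x},\qquad a_j=ib_j(j_2,-j_1)/|j|^2 .$$
It satisfies ${\rm div}\,A=0$ and $A(\gamma x)=\gamma A(x)$ for $\gamma\in\Gamma$. The Dirichlet problem is then the restriction of $(D-A)^2$ on $T$ to antisymmetric functions, $u(\gamma x)=\det\gamma\;u(x)$.

A vector $M\in\cL\setminus\{0\}$ labels a family of periodic orbits of length $L=|M|$. Define
\begin{equation}
\begin{gathered}
\Theta_M(y)=\int_0^1A(y+tM)\cdot M\,dt=\sum_{j\perp M}(a_j\cdot M)e^{ij\cdot y},\\
C_M(\phi)=\frac1{|T|}\int_T\cos\Theta_M(y)\,dy,\qquad
c_L(\phi)=\sum_{|M|=L}C_M(\phi),\\
F_n(k,\phi)=\frac1{\sqrt{2\pi^3}}\sum_{L\le n}\frac{c_L(\phi)}{L^{3/2}}\cos\Big(kL-\frac{3\pi}4\Big),\qquad
\sigma^2(\phi)=\frac1{4\pi^3}\sum_L\frac{c_L(\phi)^2}{L^3}.
\end{gathered}
\label{def}
\end{equation}
We distinguish three ranges of flux.

For {\it an integrable polygon with $|\phi|\le K^{1/2-\varepsilon}$}, where $\varepsilon>0$ is arbitrary, we prove that uniformly in $\phi$
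\begin{equation}
\langle\delta N^2/k\rangle\ge\sigma^2(\phi)-o(1),\qquad\hbox{and}\qquad\inf_\phi\sigma^2(\phi)>0 .
\label{lower}
\end{equation}

For {\it an integrable polygon with $|\phi|\le C_0K^{1/60}$}, where $C_0$ is any constant, the orbit sum describes the unsmoothed staircase:
\begin{equation}
\lim_{n\to\infty}\ \limsup_{K\to\infty}\ \sup_{|\phi|\le C_0K^{1/60}}
\big\langle(k^{-1/2}\delta N-F_n)^2\big\rangle=0 .
\label{exact}
\end{equation}
In this range $\langle\delta N^2/k\rangle=\sigma^2(\phi)+o(1)$. In other words, the mean square of $\delta G$ is $\alpha(\phi)[(e^2/h)^3G]^{1/2}$ with $\alpha=\sqrt{4\pi}\,\sigma^2$.

Finally, consider {\it two parallel facets in a flux up to order $K$}, and drop the normalization of the area. Let $\Omega_b$ consist of the rectangle $|x|<a/2$, $0\le y\le b$, closed by two piecewise smooth caps of any fixed shapes, lying in $y\le0$ and $y\ge b$. Examples are the rectangle, the elongated hexagon and the stadium. Suppose that $|B|a\le K/2$, so that the cyclotron radius is at least $2a$. Then, uniformly in $B$ and in bounded $b,b'\ge3a$,
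\begin{equation}
\langle\delta N_b^2\rangle^{1/2}+\langle\delta N_{b'}^2\rangle^{1/2}\ge c\,|b-b'|\,(K/a)^{1/2}-o(1),
\label{facets}
\end{equation}
with an absolute constant $c>0$. Hence the variance averaged over any fixed interval of such widths is at least of order $K$.

Let us relate these statements to earlier work. At $\phi=0$ the constant $\sigma^2$ is Berry's saturated rigidity \cite{Berry}. Flux factors such as $C_M$ come from the semiclassical theory of orbital magnetism of Richter, Ullmo and Jalabert \cite{RUJ} and von Oppen \cite{vO}, which is the closest work to ours. It uses a formal trace formula, in which temperature removes the long orbits. The number variance of a rectangle in a field was discussed semiclassically in \cite{Box}. Wave trace singularities on a torus with a fixed smooth field were found rigorously in \cite{ER}. Bouncing-ball terms were computed in \cite{Sieber} without a field and in \cite{RUJ} with one. These works give no error bound for the staircase of a magnetic polygon. There the variables do not separate, the unfolded field is discontinuous, and at large flux the perturbation exceeds the spacing between shells.

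We use two known facts about the number of points of a planar lattice in a disc of radius $k$. First, its deviation from the area term is $O(k^{2/3})$ \cite{Huxley}. Thus $O(L^{2/3})$ vectors have length $L$, and the series for $\sigma^2$ converges uniformly in $\phi$. Second, for the lattice $\Lambda$ this deviation, divided by $|\Gamma|\sqrt k$, is approximated by $F_n(k,0)$ in the sense of Eq.~(\ref{exact}). This is the theorem of Heath-Brown \cite{HB} and Bleher \cite{Bleher}. It gives Eq.~(\ref{exact}) at $\phi=0$, because $|\Gamma|N(k,0)$ counts the points off the mirror lines, and the points on them supply the perimeter term up to $O(1)$ \cite{Berard}. We first draw the consequences of Eqs.~(\ref{lower}) and (\ref{exact}), and then derive the three results in turn.

{\bf Dependence on the magnetic field.} Equation (\ref{exact}) gives, for a fixed shift $\Delta$,
\begin{equation}
\Big\langle\frac{\delta N(k+\Delta,\phi)\,\delta N(k,\phi')}{k}\Big\rangle
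=\frac1{4\pi^3}\sum_L\frac{c_L(\phi)c_L(\phi')}{L^3}\cos\Delta L+o(1).
\label{corr}
\end{equation}
Orbits which meet a wall at a right angle retrace themselves and enclose no flux. Indeed, if a reflection $\gamma\in\Gamma$ reverses $M$, then $\Theta_M(y)=-\Theta_M(\gamma y)$. But $\Theta_M$ is constant along $M$, so it vanishes. In all four polygons the shortest vectors of $\cL$ are perpendicular to mirrors. The first term of $\sigma^2$ is therefore positive and independent of $\phi$, which proves the second part of Eq.~(\ref{lower}).

For an $a\times b$ rectangle the harmonics are $j=(\pi m'/a,\pi n'/b)$ with $m',n'$ both odd, and $b_j=-4B/(\pi^2m'n')$. Write $M=2r(am,bn)$ with $m,n$ coprime. If $m+n$ is odd, no harmonic is perpendicular to $M$, and $C_M=1$. If $m$ and $n$ are both odd, the series in Eq.~(\ref{def}) is the Fourier series of a chain of parabolas. It gives the Fresnel integral of \cite{RUJ},
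$$C_M(\phi)=\int_0^1\cos\frac{4\pi\phi r\,x(1-x)}{mn}\,dx ,$$
which tends to zero as $\phi\to\infty$.

In the unit square, $m$ and $n$ are both odd exactly when the integer $|M|^2/4$ contains an odd power of $2$. Doubling an integer does not change the number of its representations as a sum of two squares. At zero field, the weight in $\sigma^2$ of the orbits which feel the flux is thus $2^{-3/2}$ times the weight of the others. Consequently
\begin{equation}
\sigma^2(0)\ge\sigma^2(\phi)\ge\sigma^2(\infty)=\frac{\sigma^2(0)}{1+2^{-3/2}} .
\label{square}
\end{equation}
For a nearly square rectangle with irrational $a^2/b^2$, put $Z=\sum'(m^2+n^2)^{-3/2}\approx9.034$, summed over all nonzero integer pairs. Then $\alpha(0)\approx(Z-2\zeta(3))/4\pi^{5/2}\approx0.095$, the value quoted in \cite{FL}. At large flux the numerator loses $Z/(1+2^{3/2})$, so $\alpha(\infty)\approx0.061$.

Equation (\ref{corr}) also fixes the correlation flux. The difference $G(\phi)-G(\phi')$ has root mean square $o(G^{1/4})$ if $\phi-\phi'\to0$. For fixed $\phi,\phi'$ it is of order $G^{1/4}$ as soon as $c_L(\phi)\ne c_L(\phi')$ for one $L$. In the square $c_{2\sqrt2}$ is analytic and nonconstant, so for any $\phi$, however large, this holds for all $\phi'$ outside a discrete set. The leading magnetoconductance therefore varies on the scale $\Phi_0$.

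{\bf Dependence on the voltage.} In the adiabatic regime $dI/dV$ is the mean of the linear conductances at $E_F\pm eV/2$ \cite{GK,FL}. For fixed $\Delta=eV/\hbar v_F$, Eq.~(\ref{exact}) gives
$$\Big\langle\frac1k\Big(\frac{dI}{dV}-G\Big)^2\Big\rangle
=\Big(\frac{e^2}h\Big)^2\frac1{\pi^3}\sum_L\frac{c_L(\phi)^2}{L^3}\sin^4\frac{\Delta L}4+o(1).$$
The correlation voltage is still set by the time of flight across the wire.

{\bf The lower bound at large flux.} Put $\beta=1+|\phi|$. Below, $C$ and $c$ denote positive constants independent of $K$ and $\phi$, and $x\lesssim y$ means $x\le C(\ln K)^Cy$. By Green's theorem, $|b_j|$ is at most a sum over edge directions $\tau$ of $C\beta/[|j|(1+|j\cdot\tau|)]$. A strip of unit width contains $O(X)$ lattice points with $|j|<2X$. Hence
\begin{equation}
\sum_{X\le|j|<2X}|b_j|\le C\beta\ln(2+X),\qquad
\sum_{X\le|j|<2X}|b_j|^2\le C\beta^2/X .
\label{bj}
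\end{equation}
For $\mu_j=|a_j|=|b_j|/|j|$ and $1\le X\le K^2$ it follows that
\begin{equation}
\sum_j\mu_j\le C\beta,\qquad\sum_{|j|>X}\mu_j\lesssim\beta/X,\qquad\sum_{|j|\le X}|j|\mu_j\lesssim\beta .
\label{mu}
\end{equation}
By the min--max principle, a change of $A$ moves each $k_n$ by at most the supremum of that change. In particular $\delta N=O(\beta K)$. We may also drop the harmonics with $|j|>K^2$, since this changes both sides of Eq.~(\ref{coef}) below by $o(K)$.

Let $\kappa=k+i$, and let $\cG_0(r)=\frac i4H_0^{(1)}(\kappa r)$ be the free Green function. It obeys
\begin{equation}
|\cG_0|+r|\cG_0'-i\kappa\cG_0|\le C(Kr)^{-1/2}e^{-r}.
\label{G0}
\end{equation}
Following Nenciu \cite{Nenciu}, we factor out the phase $\theta(x,y)=\int_y^xA\cdot dl$ along the straight segment. With $z=x-y$ and $r=|z|$, this replaces $A$ by the transverse potential
$$A_y=A-\nabla_x\theta=(-z_2,z_1)\,\cB,\qquad\cB(y,z)=\int_0^1t\,\tilde B(y+tz)\,dt .$$
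To reach $\phi\sim K^{1/2-\varepsilon}$ we must also cancel $|A_y|^2$. Let $\cB_1$ be the part of $\cB$ with $|j|\le K^{1/2}$, and set
$$\cG(x,y)=e^{i\theta}f\,\cG_0(r),\qquad f=e^{\Xi/2i\kappa},\qquad
\Xi=r^3\int_0^1t^2\cB_1(y,tz)^2dt .$$
Then $|f|\le1$ and $\partial_r\Xi=r^2\cB_1^2$. Since $A_y\cdot\nabla\cG_0=0$, we get $(\cH-\kappa^2)\cG=1+\cR$, where
\begin{equation}
\begin{split}
e^{-i\theta}\cR={}&f\cG_0\,[\,i\,{\rm div}A_y+r^2(\cB^2-\cB_1^2)]\\
&+\cG_0\,[\,2iA_y\cdot\nabla f-\nabla^2f\,]-2(\cG_0'-i\kappa\cG_0)\,\partial_rf .
\end{split}
\label{rem}
\end{equation}

Let $\|\cdot\|_r$ be the root mean square over $y\in T$ and over the direction of $z$. The function $\int_0^1te^{its}dt$ and its first two derivatives are $O(1/(1+|s|))$. The angular mean of $(1+|j\cdot z|)^{-2}$ is at most $C/(|j|r)$. Parseval's identity in $y$ and Eq.~(\ref{bj}) therefore give
$$\|\nabla\cB\|_r+\|\nabla\cB_1\|_r\lesssim\frac\beta{\sqrt r},\qquad
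\|\cB-\cB_1\|_r\lesssim\frac\beta{\sqrt{Kr}},\qquad
\|\nabla\nabla\cB_1\|_r\lesssim\beta\sqrt{\frac Kr}.$$
Pointwise, $|\cB|+|\cB_1|\lesssim\beta$ and $|\nabla\cB_1|\lesssim\beta\sqrt K$. Up to powers of $1+r$, we then have $\|\nabla\Xi\|_r\lesssim\beta^2$ and $|\nabla\Xi|+\|\nabla^2\Xi\|_r\lesssim\beta^2\sqrt K$. Also $|{\rm div}A_y|\le r|\nabla\cB|$. So $\|\cR\|_r$ is bounded by the right side of Eq.~(\ref{G0}), times a power of $1+r$, times
$$\lesssim\ \beta+\beta^2K^{-1/2}+\beta^3K^{-1}+\beta^4K^{-3/2}\ \lesssim\ \beta .$$

Summing the kernels over $x\to x+M$ gives operators on $T$ which commute with $\Gamma$. Because of the factor $e^{-r}$, their Hilbert--Schmidt norms obey $\|\cG\|_2\le CK^{-1/2}$ and $\|\cR\|_2\lesssim\beta K^{-1/2}$, so that $\|\cR\|_2\to0$. Hence
$$(\cH-\kappa^2)^{-1}-\cG=-\cG(1+\cR)^{-1}\cR$$
has trace norm $\lesssim\beta/K$, which is $o(K^{-1/2})$.

The operator $\im\cG=(\cG-\cG^*)/2i$ is thus of trace class, and its kernel is continuous. Its trace on antisymmetric functions is $|\Gamma|^{-1}\sum_\gamma\det\gamma\int_T(\im\cG)(\gamma y,y)\,dy$. In it we may replace $f$ by $1$, since $|f-1|\lesssim\beta^2r^3/K$.

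For $\gamma\ne1$, the length $|\gamma y+M-y|$ has a nonzero gradient in $y$ except at a point or on a line. The gradient of $\theta(\gamma y+M,y)$ is only $\lesssim\beta(1+|M|)$. Remove a small neighbourhood of the exceptional set and integrate by parts once. This shows that each such term is $o(K^{-1/2})$, and Eq.~(\ref{G0}) dominates the sum over $M$. The terms with $\gamma=1$ remain, and for the Dirichlet problem they give
\begin{equation}
\im\Tr(\cH-\kappa^2)^{-1}=\frac14+\sum_L\frac{c_L(\phi)e^{-L}}{\sqrt{8\pi kL}}\sin\Big(kL+\frac\pi4\Big)+o(K^{-1/2}).
\label{trace}
\end{equation}

The left side equals $\frac\pi2\sum_nk_n^{-1}[\varrho(k-k_n)-\varrho(k+k_n)]$, where $\varrho(k)=1/[\pi(1+k^2)]$. To undo this smoothing, fix $L$ and a smooth $\psi\ge0$ supported in $(1,2)$. Put
$$u=e^{iLk}\sqrt k\,\psi(k/K),\qquad
\tilde u=e^Le^{iLk}\sum_{l<l_0}\frac{(-i\partial_k)^l}{l!}\big[\sqrt k\,\psi(k/K)\big].$$
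Convolution with $\varrho$ multiplies $e^{itk}$ by $e^{-|t|}$, and the Fourier transform of $u$ decays rapidly in $K|t-L|$. So $\varrho*\tilde u=u+O(K^{-10}/(1+k^2))$ for large $l_0$. Moreover, $\sum k_n^{-3}\le C$ by the diamagnetic inequality.

Integrate Eq.~(\ref{trace}) against $\tilde u$. The left side becomes $\frac\pi2\int k^{-1}u\,dN+o(1)$, to which the smooth part of $N$ contributes negligibly. An integration by parts, with $\delta N=O(\beta K)$, gives
\begin{equation}
\int\psi\Big(\frac kK\Big)e^{iLk}\frac{\delta N}{\sqrt k}\,dk
=\frac{e^{3\pi i/4}c_L(\phi)}{2\sqrt{2\pi^3}\,L^{3/2}}\int\psi\Big(\frac kK\Big)dk+o(K).
\label{coef}
\end{equation}
Thus $k^{-1/2}\delta N$ has the same Fourier coefficient as $F_n$ at each length $L\le n$. Apply the Cauchy--Schwarz inequality to $\langle\psi F_n\,k^{-1/2}\delta N\rangle$. Letting $K\to\infty$, then $\psi\to1$ and $n\to\infty$, we obtain Eq.~(\ref{lower}).

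{\bf The unsmoothed staircase.} Now let $\beta=O(K^{1/60})$, and put
$$\rho=K^{0.551},\qquad R=K^{0.13},\qquad\bar w=\beta^2K/\rho .$$
We remove the field by a unitary transformation everywhere except in resonant strips of width $\rho$ in momentum space. This is a form of the gauge transform used for periodic operators \cite{PS}. In the strips the problem becomes one-dimensional, as in the semiclassical treatment of \cite{NPZ}. All operators and weights on $T$ below commute with $\Gamma$, unless one direction is singled out. We repeatedly use the fact that a Hermitian matrix whose row $\xi$ has absolute sum at most $w(\xi)$ lies between $-w(D)$ and $w(D)$.

We begin with {\it the reduction to a bounded perturbation}. Let $T_j[v]$ take the plane wave $e_\xi$, $\xi\in\Lambda$, to $v(\xi+j/2)e_{\xi+j}$. Let $p_j$ and $P_j$ be the components of $\xi$ along and across $j$. Then $\cH=D^2+\sum_jT_j[v_j]+|A|^2$, where $v_j=-2a_j\cdot\xi$ is $P_j$ times a number of modulus $2\mu_j$.

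Replace $P_j$ in $v_j$ by the nearest point of $[-4K,4K]$. This changes only matrix elements between states with $|\xi|>4K$. On these states both the old and the new operator exceed $10K^2$, and their coupling to the other states has norm $O(\beta K)$. By min--max, both counting functions at an energy $E\le5K^2$ lie between those of the common block $|\xi|\le4K$ at $E$ and at $E+C\beta^2$. We also drop $|A|^2$ and the harmonics with $|j|>\rho$. All these changes amount to an energy shift $\lesssim\beta^2+\beta K/\rho\lesssim\bar w$. Call the resulting operator $D^2+Q$.

Next comes {\it the unitary transformation}. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\chi_j=\chi(p_j/\rho)$, $d_j=\rho+|p_j|$, and
$$Q^{\rm res}=\sum_jT_j[v_j\chi_j],\qquad
\Psi=\sum_jT_j[g_j],\qquad g_j=-\frac{v_j(1-\chi_j)}{2|j|p_j}.$$
The operator $\Psi$ is bounded and anti-Hermitian, and $[D^2,\Psi]=Q^{\rm res}-Q$. With $Q_t=tQ+(1-t)Q^{\rm res}$ we have
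$$e^{-\Psi}(D^2+Q)e^\Psi=D^2+Q^{\rm res}+\int_0^1e^{-t\Psi}[Q_t,\Psi]e^{t\Psi}dt .$$
The commutator $[T_i[v],T_j[g]]$ is $T_{i+j}$ applied to
$$v(\xi+j/2)g(\xi-i/2)-v(\xi-j/2)g(\xi+i/2).$$
For the $i$th symbol $v$ of $Q_t$ and for $g=g_j$,
$$|v|\le C\mu_iK,\quad|\nabla v|\le C\mu_i\Big(1+\frac K{d_i}\Big),\quad
|g|\le\frac{C\mu_jK}{|j|d_j},\quad|\nabla g|\le\frac{C\mu_j}{|j|K}\Big(1+\frac K{d_j}\Big)^2 .$$
Shifts of size $O(\rho)$ change each $d_j$ by a bounded factor. So the symbol of the commutator is at most $C\mu_i\mu_j[(1+K/d_i)^2+|i|(1+K/d_j)^2]$. By Eq.~(\ref{mu}), $\pm[Q_t,\Psi]\lesssim w(D)$, where
$$w(\xi)=1+\beta\sum_{|j|\le\rho}\mu_j(1+K/d_j)^2 .$$
Since $|\nabla\ln w|\le2/\rho$, we have $\|w^{1/2}\Psi w^{-1/2}-\Psi\|\le C\beta K/\rho^2\le1$. It follows that $\|w^{1/2}e^{t\Psi}w^{-1/2}\|\le C$, and hence
\begin{equation}
\pm\big[e^{-\Psi}(D^2+Q)e^\Psi-D^2-Q^{\rm res}\big]\lesssim w(D).
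\label{nf}
\end{equation}
The same proof applies to any subset of the harmonics closed under $j\to-j$, with the sum in $w$ restricted to that subset.

We also regard the terms of $Q^{\rm res}$ with $|j|>R$ as an error, and bound them by their row sums. All errors so far are then at most $W(D)$, where
\begin{equation}
\begin{gathered}
W=C(\ln K)^C(\bar w+U_1+U_2),\\
U_1=\frac{\beta K^2}{\rho^2}\sum_{|j|\le\rho}\mu_j\frac{\rho^2}{d_j^2},\qquad
U_2=K\sum_{R<|j|\le\rho}\mu_j\frac{\rho^2}{d_j^2}.
\end{gathered}
\label{W}
\end{equation}
The weight $W$ is at most $K$, and it changes by a bounded factor over distances $O(\rho)$. Its mean over the circle $|\xi|=k$ is $\lesssim\bar w+\beta\rho/R\lesssim\bar w$.

We turn to {\it the resonant strips}. Let $\nu$ run over primitive vectors of $\Lambda$, up to sign, with $|\nu|\le R$. What is left of $Q^{\rm res}$ is a sum of blocks. Each acts on the segment $|p_\nu|\le3\rho$ of a lattice line parallel to $\nu$, on which $P=|P_\nu|$ is constant. Call the segment active if the energy $\epsilon=k^2-P^2$ satisfies $|\epsilon|\le10\rho^2$.

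Different directions $\nu$ make angles of at least $c/R^2\gg\rho/K$, so an active segment meets no other segment. On an inactive segment $\big||\xi|^2-k^2\big|\ge\rho^2$. The inactive blocks are bounded by the weight $C\beta K\ll\rho^2$ on the union of these segments, and this weight moves no level across $k^2$.

Let $W_\nu$ be the maximum of $W$ on the active segments of direction $\nu$. It is comparable to $W$ on an arc of length $\rho$ of the circle $|\xi|=k$, and these arcs are disjoint. Therefore
\begin{equation}
\sum_\nu W_\nu\lesssim\bar wK/\rho .
\label{Wnu}
\end{equation}
On the line of an active segment, the block is continued outside the segment by the free operator $p_\nu^2$. The change in the count caused by the block can thus be computed on the whole line. Apply Eq.~(\ref{nf}) backwards to the harmonics $j\parallel\nu$ with $|j|\le R$. Up to an error of norm at most $W_\nu$, the operator on the line is unitarily equivalent to
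\begin{equation}
-\frac{d^2}{ds^2}-2PA_\omega(s),\qquad A_\omega=\sum_{j\parallel\nu,\ |j|\le R}(a_j\cdot\omega)e^{ij\cdot x}.
\label{SL}
\end{equation}
Here $\omega\perp\nu$ is the unit vector with $\omega\cdot\xi=P$. The variable $s=x\cdot\nu/|\nu|$ runs over a period $2\pi/|\nu|$, with a Bloch boundary condition.

Let $n(\epsilon)$ count the levels of (\ref{SL}), and let $n_0(\epsilon)$ count them without the potential. If a reflection in $\Gamma$ maps the line to itself, only odd states are counted. For a weight $U$ put $\cN[U]=\#\{\xi\in\Lambda:\big||\xi|^2-k^2\big|\le U(\xi)\}$. Replacing $W$ by $W_\nu$ on active segments and using min--max, we obtain
\begin{equation}
N(k,\phi)-N(k,0)\le\cN[CW]+\sum\big[n(\epsilon+2W_\nu)-n_0(\epsilon+W_\nu)\big],
\label{sand}
\end{equation}
where the sum contains one active line from each orbit of $\Gamma$. The opposite inequality holds with the signs of $\cN$ and $W_\nu$ reversed.

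Divide the period into intervals of length at most $K/\rho^2$; this needs $O(R/|\nu|)$ intervals. Dirichlet--Neumann bracketing shows that $n(\epsilon\pm2W_\nu)$ lies, up to $O(R/|\nu|)$, between the two values of
$$\frac1\pi\int_0^{2\pi/|\nu|}\big[2k(k-P+A_\omega(s))\pm\delta_\nu\big]_+^{1/2}ds,\qquad
\delta_\nu=CW_\nu+\frac{CK^2}{\rho^2}\sum_{j\parallel\nu,\,|j|\le R}|j|\mu_j .$$
We have replaced $\epsilon$ by $2k(k-P)$, and $P$ by $k$ in the potential, which costs less than $\bar w$ in energy. The same holds for $n_0$ with $A_\omega=0$. For odd states we bracket on half a period and get half the integral. The sum in Eq.~(\ref{sand}) thus becomes $|\Gamma|^{-1}$ times a sum over all active lines.

Let $M_0$ be the primitive vector of $\cL$ along $\omega$. The values of $P$ are the multiples of $\eta=2\pi/|M_0|$, and $\eta|\nu|=4\pi^2/|\Gamma|$. There are $O(|\nu|\rho^2/K)$ active lines in direction $\nu$, so the bracketing errors add up to $O(R^3\rho^2/K)=O(K^{0.492})$.

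At fixed $s$, the arguments of the square root form an arithmetic progression of step $2k\eta$ and range $O(\rho^2)$. Removing the shifts $\delta_\nu$ therefore costs at most
$$C\sum_\nu\big(\delta_\nu\rho/K+\sqrt{\delta_\nu}/|\nu|\big)\lesssim\bar w .$$
Here we used $\sum\delta_\nu\lesssim\bar wK/\rho$, from Eqs.~(\ref{mu}) and (\ref{Wnu}), and the Cauchy--Schwarz inequality. Further, $A_\omega$ has zero mean, so the $s$-average of $(x+A_\omega)^{1/2}-x^{1/2}$ is $O(\max A_\omega^2\,x^{-3/2})$ for $x\gg\beta$. Extending the sums to all $P\in\eta{\mathbb Z}$ then costs $O(\beta^2K/\rho)=O(\bar w)$.

The completed sums follow from Hurwitz's formula for $\zeta(-\frac12,\{x\})$. As $l_0\to\infty$,
$$\sum_{l\ge-l_0}(x-l)_+^{1/2}=\frac23\Big(x+l_0+\frac12\Big)^{3/2}
+\frac1{2\sqrt2\,\pi}\sum_{r\ge1}\frac{\cos(2\pi rx-3\pi/4)}{r^{3/2}}+o(1).$$
Take $x=(k+A_\omega)/\eta$, subtract the value at $x=k/\eta$, and average over $s$. The first term drops out. For $M=rM_0$, the phase $2\pi rA_\omega/\eta$ is $\Theta_M$ truncated to $|j|\le R$. Denote the corresponding flux factor by $C_M^R$. Combining $\omega$ with $-\omega$, we find
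\begin{equation}
\begin{split}
N(k,\phi)-N(k,0)={}&\sqrt{\frac k{2\pi^3}}\ {\sum_M}'\,\frac{C_M^R-1}{|M|^{3/2}}\cos\Big(k|M|-\frac{3\pi}4\Big)\\
&+O\big(\cN[CW]+K^{0.492}\big),
\end{split}
\label{diff}
\end{equation}
where the prime restricts $M$ to directions perpendicular to some $\nu$.

It remains to bound {\it the number of levels near the Fermi energy}. We claim that
\begin{equation}
\langle\cN[CW]^2\rangle=o(K).
\label{thin}
\end{equation}
Since $\cN[U+U']\le\cN[2U]+\cN[2U']$, the three parts of $W$ can be treated separately. For a constant weight $\lambda=o(K)$ we have $\cN[\lambda]=C\lambda+Y_\lambda$, where $Y_\lambda$ is the difference of the lattice remainders at two radii a distance $o(1)$ apart. The theorem of \cite{HB,Bleher} and the uniform continuity of $F_n$ give $\langle Y_\lambda^2\rangle=o(K)$. This settles the constant part of $W$, because $\bar w\le K^{0.49}$.

Each of the other two parts has the form $U=\sum_\nu m_\nu\rho^2/d_\nu^2$, now summed over all primitive directions. Put $m=\sum m_\nu\le K$, $m'=\sum|\nu|m_\nu$ and $\lambda_1=1+\rho\sqrt{m'/K}$. Integration over $k$ gives
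$$\langle\cN[U]\rangle\le CK^{-2}\sum_{|\xi|\le3K}U(\xi)\le Cm\rho/K .$$
We also need a bound at each $k$. Let $1\le\lambda\le2K$ and $t\ge\rho$. The number of lattice points with $\big||\xi|^2-k^2\big|\le\lambda$ and $|p_\nu|\le t$ is at most
\begin{equation}
C\big(|\nu|t^2/K+\lambda t/K+\sqrt\lambda/|\nu|\big).
\label{lines}
\end{equation}
Indeed, for $t\le K/2$ they lie on $O(|\nu|t^2/K)$ lines parallel to $\nu$. A line carries $O(1+\lambda|\nu|^{-1}(|\epsilon|+\lambda)^{-1/2})$ of them, and the values of $\epsilon$ are at least $cK/|\nu|$ apart. For $t>K/2$ the trivial bound $O(K)$ suffices.

A point counted by $\cN[U]$ with $\lambda/2<\big||\xi|^2-k^2\big|\le\lambda$ satisfies
$$1\le\sum_\nu\min\{1,\ 2m_\nu\rho^2/(\lambda d_\nu^2)\}.$$
Sum this over such points, using (\ref{lines}) in dyadic ranges $d_\nu\sim t$, and then over dyadic $\lambda\ge\lambda_1$. The result is
$$\cN[U]-\cN[\lambda_1]\lesssim\frac{m'\rho^2}{K\lambda_1}+\frac{m\rho}K+\sqrt{m'}\lesssim\lambda_1 .$$
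At each $k$, then, either $\cN[U]\lesssim\lambda_1$ or $\cN[U]\le2|Y_{\lambda_1}|$. Hence
$$\langle\cN[U]^2\rangle-4\langle Y_{\lambda_1}^2\rangle\lesssim\lambda_1m\rho/K .$$
For $U_1$ we have $m,m'\lesssim\beta^2K^2/\rho^2$, and the right side is $\lesssim\beta^3K^{3/2}/\rho=O(K^{0.999})$. For $U_2$ we have $m\lesssim\beta K/R$ and $m'\lesssim\beta K$, and it is $\lesssim\beta^{3/2}\rho^2/R=O(K^{0.997})$. In both cases $\lambda_1=o(K)$, so Eq.~(\ref{thin}) follows.

Finally we truncate the series in Eq.~(\ref{diff}), using $|C_M^R-1|\le2$. The terms with $|M|>K$ sum to $O(RK^{-1/2})$. Consider a block $X\le|M|<2X$ with $X\le K$. Majorize the average over $k$ by a Fej\'er kernel. The mean square of the block is then at most $CX^{-3}$ times the number of pairs in it with $\big||M|-|M'|\big|\le1/K$. By the $O(X^{2/3})$ lattice bound there are $O(X^{8/3})$ such pairs. So the terms with $n<|M|\le K$ have root mean square $O(n^{-1/6})$, uniformly in $\phi$. For each fixed $M$, $|C_M^R-C_M|\lesssim\beta/R\to0$. Adding the known zero-field expansion gives Eq.~(\ref{exact}).

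{\bf Parallel facets in a strong field.} To prove Eq.~(\ref{facets}) we compare two widths, so that the unknown contributions of the caps cancel. Varying the straight part of a billiard is a device used for a different purpose by Hassell \cite{Hassell}. With a fixed nonzero $\psi$ as above, put
$$I(p,k)=\int_{-a/2}^{a/2}\sqrt{k^2-(p-Bx)^2}\,dx,\qquad u(k)=K^{-1/2}\psi(k/K)e^{-2iI(0,k)} .$$
Since $2a\le2\partial_kI(0,k)\le2.1a$, the operator $u(\sqrt{\cH})$ is a superposition of $\cos(t\sqrt{\cH})$ with $|t|<2.5a$, up to $O(K^{-\infty})$ in trace norm. Waves travel at unit speed in any magnetic field. The diagonal of the kernel at a point therefore depends only on the part of the domain within a distance $1.25a$. For $b,b'\ge3a$ no point feels both caps, and so
\begin{equation}
\Tr u(\sqrt{\cH_b})-\Tr u(\sqrt{\cH_{b'}})=(b-b')\int\frac{dp}{2\pi}\Tr u\big(\sqrt{\cH(p)}\big)+O(K^{-\infty}),
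\label{strip}
\end{equation}
where $\cH(p)=-\partial_x^2+(p-Bx)^2$ on $|x|<a/2$, with Dirichlet conditions. Split the integral with a smooth cutoff $\chi_0(p/K)$, equal to $1$ for $|p|\le0.4K$ and to $0$ for $|p|\ge0.5K$.

For $|p|\le0.5K$ we have $|p-Bx|\le0.75K$, and there are no turning points. The WKB rule $I(p,k_n)=\pi n+O(1/K)$ holds uniformly. By Poisson summation, this part of the integral is
$$\frac1{2\pi^2}\sum_{r\in\mathbb Z}\iint\chi_0\,u\,\partial_kI\,e^{2irI(p,k)}\,dk\,dp+O(K^{1/2}).$$
As $\partial_kI\ge a$, the terms with $r\ne1$ are nonstationary in $k$ and are negligible. For $r=1$, the function $I$ is even in $p$, and $-\partial_p^2I$ lies between $ca/K$ and $Ca/K$. Stationary phase at $p=0$ cancels the phase of $u$. It leaves $e^{-i\pi/4}$ times a positive quantity of order $K\sqrt a$.

The states with $p\ge0.4K$ drift along the facets, since $p-Bx\ge0.15K$. Write $u(\sqrt E)$ as a superposition of the functions $e^{-(it+K^{-2})E}$. By nonstationary phase, the times $t<a/4K$ carry a weight $O(K^{-\infty})$. For the other times use the inequality $|\Tr e^{-X}|\le\Tr e^{-(X+X^*)/2}$. For $q\ge0$ it gives
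$$\big|\Tr e^{-(it+K^{-2})\cH(p-iq)}\big|\le e^{q^2/K^2-0.3tKq}\,\Tr e^{-\cH(p)/K^2}.$$
The trace is analytic in $p$. Continue $1-\chi_0$ off the real axis by its Taylor polynomial of order $l$, and move the contour to $q=\sqrt K$. The new integral is exponentially small, and the error in Stokes' formula is $O(K^{C-l/2})$. This part is thus $O(K^{-\infty})$, and $p\le-0.4K$ is treated symmetrically.

The integral in Eq.~(\ref{strip}) therefore has modulus at least $cK\sqrt a$. On the other hand, $\Tr u(\sqrt{\cH_b})=-\int u'\,\delta N_b\,dk+O(K^{-\infty})$, and the last integral is at most $Ca\sqrt K\,\langle\delta N_b^2\rangle^{1/2}$ in modulus. This proves Eq.~(\ref{facets}).

We have not proved a matching upper bound beyond $\phi\sim K^{1/60}$, and this exponent is probably an artifact of the method. Our results also say nothing about nearest-neighbour level statistics, and they allow a fine structure of size $e^2/h$ on top of the leading fluctuations. They do predict that a clean whisker of rectangular or equilateral section keeps its large conductance fluctuations when many flux quanta pass through it. This could be tested by recording $dI/dV$ against the bias at several values of the axial field.

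\end{document}
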